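\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[top=3cm,bottom=3.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bW}{\mathbf W}
\newcommand{\bb}{\mathbf b}
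\newcommand{\bv}{\mathbf v}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\allowdisplaybreaks

\title{Freidlin--Wentzell theory for superlinear McKean--Vlasov particle systems and their explicit Euler schemes: invariant measures, phase selection and exact mixing exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, on the exponential scale in the number $N$ of particles, the long-time behaviour of the particle system of a McKean--Vlasov SDE and of an explicit Euler scheme for it. The drift grows superlinearly in the state and in the measure. The noise is bounded and elliptic and depends on both. No contractivity, smallness or gradient structure is assumed, so the limit equation may have several equilibria, periodic orbits or chaotic attractors.

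There are four results.
(a) The stationary empirical measures are exponentially tight, and each of their large deviation limits solves a system of balance equations. It is a free energy for the limit equation.
(b) The total variation mixing time is $e^{N\Lambda+o(N)}$, where $\Lambda$ is a mountain-pass height of this free energy. Neither (a) nor (b) needs any hypothesis on the long-time dynamics of the limit equation.
(c) Under a condition weaker than the finiteness hypothesis of Freidlin and Wentzell, the free energy is unique. This gives the full large deviation principle and identifies the phases that the particles can select.
(d) Transition times obey the Arrhenius law.
All four hold for the scheme as $N\to\infty$ and the step $h\to0$, with no relation between $h$ and $N$.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary: 60F10, 60K35. Secondary: 60H35, 65C30, 65C35.

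{\footnotesize\tableofcontents}

\section{Introduction}

A McKean--Vlasov stochastic differential equation (MV-SDE)
\begin{equation}\label{MV}
dX_t=b(X_t,\mu_t)\,dt+\sigma(X_t,\mu_t)\,dW_t,\qquad \mu_t=\Law(X_t),
\end{equation}
describes one member of a very large interacting population. To simulate it, one replaces $\mu_t$ by the empirical measure $Z_t$ of an interacting particle system (IPS) of size $N$, and then discretises time with a step $h$. On bounded time intervals both approximations are well understood, even for superlinear coefficients; see Soni, Neelima, Kumar and dos Reis \cite{SNKR}, which is our starting point, and \cite{CRS}.

On unbounded intervals the three objects can behave very differently. With non-degenerate noise the IPS and the scheme each have one invariant measure. Equation \eqref{MV} may have many, and its solutions may oscillate forever. Three questions follow. Which of the long-time regimes of \eqref{MV} do the particles select? How long do they take to reach equilibrium? Does the scheme give the same answers? We answer these questions on the exponential scale, for equations that have no Gibbs measure.

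\smallskip
\emph{Invariant measures.}
In \cite{SNKR} the equation, the IPS and a tamed scheme are shown to be ergodic under global contraction conditions; see also \cite{CLLW}. Such conditions exclude phase transitions. Delarue and Tse \cite{DT} prove uniform-in-time propagation of chaos on the torus when there is a globally attracting, linearly stable equilibrium. When several attractors coexist, the standard approach requires a gradient system. The invariant measure is then an explicit Gibbs measure, and it concentrates on the minimisers of the free energy \cite{Daw,DG89}.

Without a gradient structure one expects the free energy to be replaced by a quasi-potential, as in the theory of Freidlin and Wentzell \cite{FW}. The finite-time large deviations are classical \cite{DG87,BDF}, and the quasi-potential is used in the physics literature \cite{BGN}. The passage to infinite time has been carried out for particles with finitely many states \cite{BS,YS}, and for some other infinite-dimensional models \cite{Mar,FLT}. For mean-field diffusions, Monmarch\'e \cite{Mon1} records that the analogue of most of the Freidlin--Wentzell theory is open. A competition between an equilibrium and a periodic orbit, for instance, is left undecided in \cite{SSMC}.

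\emph{Contribution.} Let $V(\mu,\nu)$ be the least cost of steering \eqref{MV} from $\mu$ to $\nu$, and let $\Omega$ be the closure of the union of its $\omega$-limit sets. Theorem \ref{thm:inv} shows that the stationary law of $Z_t$ satisfies a large deviation principle along subsequences, and that every resulting rate function $U$ satisfies
\[
U(\nu)=\min_{\mu\in\Omega}\{U(\mu)+V(\mu,\nu)\}
\]
together with one balance equation for each splitting of $\Omega$ into two compact sets. These equations have only one solution if $\Omega$ has zero length for the pseudometric $V(\mu,\nu)+V(\nu,\mu)$. This holds when $\Omega$ consists of countably many equilibria, cycles and transitive attractors, and also when it has Hausdorff dimension less than two. The full large deviation principle follows.

\smallskip
\emph{Mixing and transition times.}
Dawson and G\"artner \cite{DG86} announced an Arrhenius law for the double-well model. For gradient systems with quadratic interaction, \cite{BM} estimates transition times from a particular initial distribution, and \cite{Mon1} proves that exit times are exponentially large and asymptotically exponential in law. Sharp asymptotics are obtained in \cite{Mon2} for models whose barycentre is an autonomous diffusion. Recent work treats confinement near linearly stable equilibria \cite{CC} and metastability on the circle \cite{Ban}. For finitely many states and finitely many limit classes, the exponent of the mixing time is studied in \cite{YS}.

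\emph{Contribution.} Theorem \ref{thm:mix} proves that $N^{-1}\log\tmix\to\Lambda$, where $\Lambda$ is a mountain-pass height built from $U$ and $V$. This holds along every sequence for which the rate function $U$ exists, however complicated the dynamics of \eqref{MV} may be. Theorem \ref{thm:arr} gives the exact exponent of the time needed to leave a stable equilibrium, a limit cycle or a transitive attractor. To our knowledge these are the first such results for a general class of non-reversible mean-field diffusions.

\smallskip
\emph{Explicit schemes.}
A transition takes exponentially many steps and is produced by events of exponentially small probability. Error bounds of order $h^{1/2}+N^{-1/2}$ give no information about such events.

\emph{Contribution.} All our results are proved at once for the IPS and for an explicit projected Euler scheme. The step may tend to zero arbitrarily slowly. In particular, under the zero-length condition, if $U$ selects one equilibrium, then the stationary scheme approximates it to any given accuracy with a step that does not depend on $N$. Table \ref{tab} summarises the comparison.

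\begin{table}[htb]
\centering\footnotesize
\caption{Long-time results for mean-field particle systems}\label{tab}
\begin{tabular}{|l|c|c|c|l|c|}
\hline
Reference & State space & Non-gradient & Several attractors & Conclusion & Scheme\\ \hline\hline
\cite{SNKR,CLLW} & $\R^d$ & yes & no & ergodicity by contraction & yes\\ \hline
\cite{DT} & torus & yes & locally & weak error & no\\ \hline
\cite{BM,Mon1,Mon2} & $\R^d$ & no & yes & exit and transition times & no\\ \hline
\cite{BS,YS} & finite & yes & finitely many & stationary LDP, mixing & no\\ \hline\hline
Here & $\R^d$ & yes & yes & stationary LDP, mixing, transitions & yes\\ \hline
\end{tabular}
\end{table}

\emph{Method and scope.}
The classical proofs use continuity of $V$, which fails on the space of measures. We replace it by a one-sided estimate: a controlled path can be joined from a nearby starting point at small extra cost (Theorem \ref{thm:flow}(C)). The coupling behind this estimate also shows that two nearby particle configurations can be merged with probability $e^{-\eps N}$. This leads to a Poincar\'e inequality for an invariant measure that is not known explicitly.

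Several ingredients are borrowed. Section \ref{sec:finite} follows the weak convergence method of \cite{BDF}. The coupling is Wang's \cite{Wang}, and its discrete form is in the spirit of \cite{AC}. The projected scheme comes from \cite{BIK}. Balance equations for subsequential rate functions are due to Puhalskii \cite{Puh}. The zero-length condition is modelled on weak KAM theory \cite{FFR}. The height $\Lambda$ and the path argument go back to Holley and Stroock \cite{HS}, and variance decay for non-reversible chains to Fill \cite{Fill}.

Unlike \cite{SNKR}, we need $\sigma$ to be bounded and elliptic. Remark \ref{rem:noise} shows that the growth allowed there would make our main theorem false. We do not treat the particular taming of \cite{SNKR}.

\medskip
Section \ref{sec:frame} introduces the IPS and the scheme and proves estimates that are uniform in $N$ and $h$. Section \ref{sec:finite} deals with finite time and Section \ref{sec:qp} with the quasi-potential. The main theorems and two examples are in Section \ref{sec:erg}. The standard facts we quote are stated in Appendix \ref{app}.

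\subsection*{Notations}
We write $\N=\{1,2,\dots\}$, $|\cdot|$ for Euclidean and Frobenius norms, and $m_r(\mu)=\int|x|^r\mu(dx)$. The space $\cP_r$ of probability measures on $\R^d$ with $m_r<\infty$ carries the $r$-Wasserstein distance, and $\cW$ is the $2$-Wasserstein distance. Unless stated otherwise, topological notions refer to $(\cP_2,\cW)$, and $A^\delta$ is the open $\delta$-neighbourhood of $A$. Relative entropy is $H(\cdot|\cdot)$, and $\|\alpha-\beta\|_{TV}=\sup_E|\alpha(E)-\beta(E)|$. The \emph{overlap} of $\alpha$ and $\beta$ is the mass of $\alpha\wedge\beta$. The abbreviation LDP stands for a large deviation principle on $\cP_2$ with speed $N$ and a rate function with compact sublevel sets. The constant $K$ may change from line to line and never depends on $N$ or $h$.

\section{The particle system and the scheme: estimates uniform in $N$ and $h$}\label{sec:frame}

Fix $q\ge1$ and put $p=q+2$. The sets $\cK_R=\{\mu:m_p(\mu)\le R\}$ are compact in $\cP_2$. For a random variable $X$ write $b[X]=b(X,\Law(X))$, and likewise $\sigma[X]$. The next two assumptions are in force throughout.

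\begin{assumption}\label{as:b}
The map $b:\R^d\times\cP_{q+1}\to\R^d$ is continuous. There are $L,c_0>0$ such that, for all $x,\mu$, all $X,Y\in L^{2q+2}$ and all $r\ge1$,
\begin{align}
|b(x,\mu)|&\le L\big(1+|x|^{q+1}+m_{q+1}(\mu)\big),\label{b1}\\
\E\langle X-Y,b[X]-b[Y]\rangle&\le L\,\E|X-Y|^2,\label{b2}\\
\E\,|X|^q\langle X,b[X]\rangle&\le L-c_0\,\E|X|^{2q+2},\label{b3}\\
\E|b[X]-b[Y]|^2&\le Lr^{2q}\,\E|X-Y|^2\qquad\text{if }|X|,|Y|\le r.\label{b4}
\end{align}
\end{assumption}

\begin{assumption}\label{as:s}
The map $\sigma:\R^d\times\cP_2\to\R^{d\times d}$ is Lipschitz continuous, its values are invertible, and $\sigma$ and $\sigma^{-1}$ are bounded.
\end{assumption}

\begin{remark}
The constant $L$ is arbitrary. Assumption \ref{as:b} covers
\[
b(x,\mu)=b_0(x)-\theta\int|x-y|^{r}(x-y)\,\mu(dy)+b_1(x,\mu),\qquad \theta\ge0,\quad 0\le r\le q.
\]
Here $b_1$ is any Lipschitz map on $\R^d\times\cP_2$, and $b_0$ is one-sided Lipschitz with $|Db_0(x)|\le L(1+|x|^q)$ and $\langle x,b_0(x)\rangle\le L-c_0|x|^{q+2}$. Indeed, after symmetrisation with an independent copy, the integral term contributes a non-positive amount to \eqref{b2} and \eqref{b3}.
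\end{remark}

\begin{remark}\label{rem:noise}
The invariant density of $dX=-X^3dt+\eps(1+X^2)dW$ decays polynomially. For $N$ independent stationary copies, the probability that the empirical measure has $m_2\ge R$ is therefore only polynomially small in $N$, for every $R$. No LDP in our sense can hold, so the growth of $\sigma$ has to be restricted.
\end{remark}

For $\bx\in(\R^d)^N$ let $\mu^\bx=N^{-1}\sum_i\delta_{x^i}$ and $\bb(\bx)=(b(x^i,\mu^\bx))_i$. Let $\bs(\bx)$ be block diagonal with blocks $\sigma(x^i,\mu^\bx)$. The IPS is
\begin{equation}\label{IPS}
d\bX_t=\bb(\bX_t)\,dt+\bs(\bX_t)\,d\bW_t,
\end{equation}
where $\bW=(W^1,\dots,W^N)$ is a Brownian motion. For $h=1/n$ with $n\in\N$, put $r_h=h^{-1/(2q)}$ and let $\Pi_h$ project each particle onto the ball $\{|x|\le r_h\}$. The scheme starts with all particles in this ball and is given by
\begin{equation}\label{scheme}
\bX_{t+h}=\Pi_h\big(\bX_t+h\,\bb(\bX_t)+\bs(\bX_t)(\bW_{t+h}-\bW_t)\big),\qquad t=0,h,2h,\dots
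\end{equation}
We refer to \eqref{IPS} as the case $h=0$. When $h>0$, the process $\bX$ is considered at grid times only, and $\underline t=h\lfloor t/h\rfloor$; when $h=0$, $\underline t=t$. In both cases $\sP_t$ is the transition kernel and $Z_t=\mu^{\bX_t}$.

Applying the assumptions to a uniformly chosen coordinate gives
\begin{equation}\label{mono}
\langle\bx-\by,\bb(\bx)-\bb(\by)\rangle\le L|\bx-\by|^2,\qquad |\bs(\bx)-\bs(\by)|\le K|\bx-\by|,
\end{equation}
and, on the state space of the scheme,
\begin{equation}\label{hlip}
h\,|\bb(\bx)-\bb(\by)|^2\le L|\bx-\by|^2.
\end{equation}

Let $\bv$ be progressively measurable with $\E\int_0^T|\bv_t|^2dt<\infty$. A \emph{controlled system} has a deterministic initial value and is obtained by adding $\bv_t\,dt$ to \eqref{IPS}, or by adding $\int_t^{t+h}\bv_s\,ds$ inside the projection in \eqref{scheme}. For $h=0$ it has a unique strong solution, because $\bb$ is locally Lipschitz and \eqref{mono} holds. Its \emph{cost} is
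\[
\cC=\frac1{2N}\,\E\int_0^T|\bs(\bX_{\underline t})^{-1}\bv_t|^2dt .
\]
By Assumption \ref{as:s}, $\cC$ is comparable to $J(T)$, where $J(t)=N^{-1}\E\int_0^t|\bv_s|^2ds$.

\subsection{Moment bounds}

Put $M_r(t)=\E\,m_r(Z_t)$. Let $\kappa(t)$ be the total distance by which the projections move a particle up to time $t$, averaged over the particles and in expectation. Terms containing $\kappa$ are absent when $h=0$.

\begin{lemma}\label{lem:mom}
Every controlled system satisfies
\begin{gather}
\sup_{t\le T}M_p(\underline t)+\int_0^TM_{2q+2}(\underline t)\,dt+r_h^{p-1}\kappa(T)\le K\big(m_p(Z_0)+T+\cC\big),\label{mom1}\\
M_p(T)\le K(1+\cC)\qquad\text{if }T\ge1,\label{mom2}
\end{gather}
where $K$ depends only on the coefficients.
\end{lemma}

\begin{proof}
We first show that, for some $c>0$ and all grid times $s\le t$,
\begin{equation}\label{mom3}
M_p(t)+c\int_s^tM_{2q+2}(\underline u)\,du+r_h^{p-1}(\kappa(t)-\kappa(s))\le M_p(s)+K(t-s)+K(J(t)-J(s)).
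\end{equation}
For $h=0$, apply It\^o's formula to $m_p(Z_t)$. Use \eqref{b3} and $|x|^{q+1}|v|\le\eps|x|^{2q+2}+K_\eps|v|^2$, and remove the local martingale by stopping and Fatou's lemma.

For $h>0$ let $\varphi(y)=(|y|\wedge r_h)^p+p\,r_h^{p-1}(|y|-r_h)^+$. Then $\varphi(y)\le|y|^p$, $|\nabla\varphi(y)|\le p|y|^{q+1}$, and $\nabla\varphi$ is $Kr_h^q$-Lipschitz. Consider one step of a particle at $x$, when the empirical measure is $\mu$. Before projection it moves to $x+\beta+\alpha$, where $\beta=hb(x,\mu)+\sigma(x,\mu)\Delta W$ and $\alpha=\int v$. We have $|\alpha|^2\le hj$, where $j=\int|v|^2$ over the step. Since $hr_h^q=\sqrt h\le1$, Taylor's formula gives
\[
\varphi(x+\beta+\alpha)\le|x|^p+p|x|^q\langle x,\beta\rangle+K\big(|x|^q|\beta|^2+|\beta|^p\big)+\eps h|x+\beta|^{2q+2}+K_\eps j .
\]
Put $\ell=1+|x|+m_1(\mu)$. By \eqref{b1}, $h|b(x,\mu)|\le L\sqrt h\,\ell$. Hence the conditional expectation of the right side, without the last term, is at most
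\[
|x|^p+ph|x|^q\langle x,b(x,\mu)\rangle+Kh\,\ell^{q+2}+K\eps h\,\ell^{2q+2}.
\]
Average over the particles, use \eqref{b3} and take $\eps$ small. The two terms of $\varphi$ produce $M_p$ and $\kappa$. Summing over the steps proves \eqref{mom3}, and \eqref{mom1} follows.

For $t\in[T-1,T]$ put $D(t)=M_p(t)+K(T-t)+K(J(T)-J(t))$, with $K$ from \eqref{mom3}. By Jensen's inequality, $D$ decreases at rate at least $cM_p^\gamma$, where $\gamma=(2q+2)/p>1$. If $D(T)\le2K(1+J(T))$, we have \eqref{mom2}. Otherwise $M_p\ge D/2$ on $[T-1,T]$. Then $D^{1-\gamma}$ increases at rate at least $c(\gamma-1)2^{-\gamma}$; for $h>0$ this uses the convexity of $x\mapsto x^{1-\gamma}$. So $D(T)$ is bounded by a constant.
\end{proof}

\subsection{Entropy estimates and ergodicity for fixed $N$}

\begin{lemma}\label{lem:ent}
\textnormal{(A)} A controlled system started at $\bx$ satisfies $H(\Law(\bX_T)\,|\,\sP_T(\bx,\cdot))\le N\cC$. Conversely, if $\sP_T(\bx,E)>0$, there is a controlled system started at $\bx$ with $\bX_T\in E$ almost surely and $N\cC=-\log\sP_T(\bx,E)$.

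\noindent\textnormal{(B)} Let $h=0$ and let $\bX$ be a controlled system on $[0,1]$, started at $\bx$, with cost $\cC$. For every $\by$ there is a controlled system $\bY$ started at $\by$ with $\bY_1=\bX_1$ and cost at most $K(\cC+N^{-1}|\bx-\by|^2)$.

\noindent\textnormal{(C)} For every $h$, $\ H(\sP_1(\bx,\cdot)\,|\,\sP_1(\by,\cdot))\le K|\bx-\by|^2$.
\end{lemma}

\begin{proof}
(A) The controlled system is the uncontrolled one driven by $\bW+\int\bs^{-1}\bv$. The first claim therefore follows from Lemma \ref{A:foll}(a). For $h=0$ one first stops $\bv$ so that Girsanov's theorem applies, and then uses the lower semicontinuity of entropy. For the converse, apply Lemma \ref{A:foll}(b) to Wiener measure conditioned on $\{\bX_T\in E\}$.

(B) On $[0,1)$ give $\bY$ the control $\bv_t+\mathbf D_t$, where $\mathbf D_t=(\bX_t-\bY_t)/(1-t)$. Then
\[
d\mathbf D_t=\frac{\bb(\bX_t)-\bb(\bY_t)}{1-t}\,dt+\frac{\bs(\bX_t)-\bs(\bY_t)}{1-t}\,d\bW_t .
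\]
By \eqref{mono} and Gronwall's lemma, $\E|\mathbf D_t|^2\le K|\bx-\by|^2$. This bounds the cost, so $\bY$ extends to time $1$. It also shows that $\bY_1=\bX_1$.

(C) For $h=0$ combine (A) with (B) for $\bv=0$. Let $h=1/n$ and let $\bX$ be uncontrolled. Start $\bY$ at $\by$ and put $\Delta_k=\bX_{kh}-\bY_{kh}$. For $k\le n-2$ give $\bY$ the control $\Delta_k/(1-kh)$ on $[kh,(k+1)h)$. Let $\theta_k=1-1/(n-k)\ge1/2$. The projection is $1$-Lipschitz, so \eqref{mono} and \eqref{hlip} give
\[
\E|\Delta_{k+1}|^2\le\E\big|\theta_k\Delta_k+h(\bb(\bX_{kh})-\bb(\bY_{kh}))\big|^2+Kh\,\E|\Delta_k|^2\le\theta_k^2(1+Kh)\,\E|\Delta_k|^2 .
\]
Hence $\E|\Delta_k|^2\le K(1-kh)^2|\bx-\by|^2$ for $k\le n-1$. By (A),
\[
H(\Law(\bY_{1-h})\,|\,\sP_{1-h}(\by,\cdot))\le K|\bx-\by|^2 .
\]
Before projection, one step of the scheme is Gaussian. Its covariance has spectrum in $[h/K,Kh]$. The formula for the entropy of Gaussian measures, with \eqref{mono} and \eqref{hlip}, gives $H(\sP_h(\bx',\cdot)|\sP_h(\by',\cdot))\le K|\bx'-\by'|^2/h$. Now compare the law of $(\bY_{1-h},\bX_1)$ with $\sP_{1-h}(\by,d\by')\sP_h(\by',d\by'')$. By the chain rule and the convexity of entropy, their relative entropy is at most
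\[
K|\bx-\by|^2+Kh^{-1}\E|\Delta_{n-1}|^2\le K|\bx-\by|^2 .
\]
Passing to the second marginals proves the claim.
\end{proof}

The dynamics commutes with permutations of the particles, so $(Z_k)_{k\ge0}$, observed at integer times, is a Markov chain. We write $P=P^{N,h}$ for its kernel. The letter $z$ always denotes one of its states.

\begin{theorem}[Ergodicity for fixed $N$ and $h$]\label{thm:fixed}
For all $N$ and $h$, the process $\bX$ has a unique invariant probability measure. It is exchangeable, and it attracts all initial laws geometrically fast in total variation. Let $\pi=\pi^{N,h}$ be the corresponding law of the empirical measure. For all $z,z'$, $R>0$ and $k\in\N$,
\begin{gather}
P^k(z,\cK_R^c)\le e^{-N(R/K-1)},\qquad \pi(\cK_R^c)\le e^{-N(R/K-1)},\label{tight}\\
1-\|P(z,\cdot)-P(z',\cdot)\|_{TV}\ge\tfrac12e^{-KN\cW(z,z')^2},\label{overlap}\\
H(P^2(z,\cdot)\,|\,\pi)\le KN.\label{warm}
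\end{gather}
\end{theorem}

\begin{proof}
By \eqref{mom2}, $\int|\bx'|^2\sP_1(\bx,d\bx')\le KN$ for all $\bx$. Lemma \ref{lem:ent}(C) and the joint convexity of entropy give $H(\sP_2(\bx,\cdot)|\sP_2(\by,\cdot))\le KN$ for all $\bx,\by$. By Lemma \ref{A:ineq}, $\sP_2$ is a strict contraction in total variation. Its unique fixed point is invariant under every $\sP_t$ and every permutation, because these commute with $\sP_2$. Convexity also gives \eqref{warm}.

To get \eqref{overlap}, label the atoms of $z$ and $z'$ so that $|\bx-\by|^2=N\cW(z,z')^2$, and use Lemmas \ref{lem:ent}(C) and \ref{A:ineq}. Finally, Lemma \ref{lem:ent}(A) and \eqref{mom2} give $R\le K(1-N^{-1}\log P^k(z,\cK_R^c))$. This is the first bound in \eqref{tight}, and integrating it against $\pi$ gives the second.
\end{proof}

Fix $R_0$ larger than the constant in \eqref{mom2} and such that $P(z,\cK_{R_0}^c)\le e^{-N}$ for all $z$, $N$ and $h$.

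\section{Large deviations in finite time}\label{sec:finite}

A sequence of pairs $(N,h)$ is \emph{admissible} if $N\to\infty$ and $h\to0$; the value $h=0$ is allowed. Unless another variable is indicated, limits are taken along such a sequence.

A \emph{controlled path} on $[0,T]$ is a solution, on some filtered probability space, of
\begin{equation}\label{cMV}
dX_t=(b[X_t]+v_t)\,dt+\sigma[X_t]\,dW_t,\qquad \E|X_0|^p+\E\int_0^T\big(|X_t|^{2q+2}+|v_t|^2\big)dt<\infty,
\end{equation}
with $v$ progressively measurable. Its cost is $\frac12\E\int_0^T|\sigma[X_t]^{-1}v_t|^2dt$. By It\^o's formula, \eqref{b2} and Gronwall's lemma, two controlled paths with the same $(X_0,v,W)$ coincide.

For $\mu\in\cP_p$ and $\nu\in\cP_2$, let $I_T(\mu,\nu)\in[0,\infty]$ be the infimum of the costs of controlled paths with $X_0\sim\mu$ and $X_T\sim\nu$. Paths can be cut at a fixed time. They can also be glued, by conditioning the second path on its initial value. Hence
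\begin{equation}\label{concat}
I_{s+t}(\mu,\nu)=\inf_{\lambda\in\cP_p}\{I_s(\mu,\lambda)+I_t(\lambda,\nu)\}.
\end{equation}
Here we used that $X_t\in L^p$ for all $t$, which follows from It\^o's formula.

\subsection{Limits of controlled systems}

In the next two lemmas $T\in\N$; if $h=0$ along the whole sequence, $T$ may be any positive number. We assume that the initial measures $Z_0$ lie in a fixed $\cK_R$ and converge to $\mu$. For a controlled system put
\[
A^i_t=\int_0^tv^i_s\,ds,\qquad M^i_t=\int_0^t\sigma(X^i_{\underline s},Z_{\underline s})\,dW^i_s,\qquad \tilde X^i_t=X^i_0+\int_0^tb(X^i_{\underline s},Z_{\underline s})\,ds+A^i_t+M^i_t .
\]
Let $Q^N$ be the empirical measure of the continuous paths $(\tilde X^i,A^i,M^i,W^i,\Xi^i)$. The $\Xi^i$ are auxiliary continuous adapted processes whose averaged laws are tight. They are zero except in Lemma \ref{lem:rec}. The canonical process is $(X,A,M,W,\Xi)$, and $Q_t$ is the law of $X_t$ under $Q$.

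\begin{lemma}\label{lem:comp}
Suppose that the costs converge to $c<\infty$. Along a subsequence, $Q^N$ converges in distribution to a random measure $Q$, and $Z_T$ converges in distribution to $Q_T$ in $\cP_2$. For almost every realisation of $Q$, the triple $(X,\dot A,W)$ is a controlled path under $Q$ with $Q_0=\mu$. The expectation of its cost is at most $c$.
\end{lemma}

\begin{proof}
By \eqref{b1} and \eqref{mom1}, the drifts and the controls are bounded in $L^2$, on average over the particles. Since $\sigma$ is bounded, the measures $\E Q^N$ are tight, and so are the laws of $Q^N$. Let $Q$ be a limit. Clearly $Q_0=\mu$. At grid times, $\tilde X^i-X^i$ is the sum of the projection corrections. Therefore
\begin{equation}\label{close}
\sup_{t\le T}\frac1N\sum_i\E|\tilde X^i_t-X^i_{\underline t}|\le\kappa(T)+K\sqrt h\longrightarrow0 .
\end{equation}
Together with \eqref{mom1}, this gives the convergence of $Z_T$ in $\cP_2$ and the bound $\E\int_0^Tm_{2q+2}(Q_t)\,dt\le K$.

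\emph{Approximation of the coefficients.} Equip probability measures with the bounded Lipschitz distance. The set $\{(x,\lambda):|x|\le r,\ m_{2q+2}(\lambda)\le r^{2q+2}\}$ is compact, and $b,\sigma$ are continuous on it. Extend their restrictions to uniformly continuous maps $b_r,\sigma_r$, defined for all points and all probability measures, with $|b_r|\le Kr^{q+1}$ and $|\sigma_r|\le K$. The Markov and Cauchy--Schwarz inequalities give
\[
\frac1N\sum_i\E\int_0^T\big(|b-b_r|+|\sigma-\sigma_r|\big)(X^i_{\underline t},Z_{\underline t})\,dt\le Kr^{-q-1}.
\]
The same bound holds for $(X_t,Q_t)$ under $Q$, in expectation. By \eqref{close}, the arguments $(X^i_{\underline t},Z_{\underline t})$ of $b_r$ and $\sigma_r$ may be replaced by $(\tilde X^i_t,Q^N_t)$ with a vanishing error. Each of the three functionals below is a bounded continuous function of $Q$ once $b,\sigma$ are replaced by $b_r,\sigma_r$. We may thus pass to the limit in their expectations, first in $N$ and then in $r$.

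\emph{The equation.} The first functional is the $Q$-mean of $1\wedge|X_t-X_0-\int_0^tb(X_s,Q_s)ds-A_t-M_t|$. Its particle version vanishes, so it vanishes almost surely in the limit.

\emph{The noise.} Put $Y=(M,W)$ and $\Sigma=\binom{\sigma}{\mathrm{Id}}\binom{\sigma}{\mathrm{Id}}^*$. Let $\phi\in C_c^2(\R^{2d})$, let $s<t$, and let $G$ be a bounded continuous function of all five paths up to time $s$. The second functional is the absolute value of the $Q$-mean of
\[
G\cdot\Big(\phi(Y_t)-\phi(Y_s)-\frac12\int_s^t\operatorname{tr}\big(\Sigma(X_u,Q_u)\nabla^2\phi(Y_u)\big)du\Big).
\]
Its particle version is the absolute value of an average of $N$ orthogonal martingale increments, and has second moment $O(1/N)$. So it vanishes in the limit. Using countably many $(\phi,s,t,G)$, we find that, for almost every $Q$, $Y$ is a continuous martingale with bracket $\int\Sigma$. Hence $W$ is a Brownian motion and $M=\int\sigma(X_u,Q_u)\,dW_u$.

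\emph{The cost.} Let $(\zeta_j)$ be dense in $C^1([0,T];\R^d)$, with $\zeta_1=0$. The third functional is the $Q$-mean of
\[
m\wedge\max_{j\le m}\Big(\int_0^T\langle\zeta_j,dA\rangle-\frac12\int_0^T|\sigma(X_t,Q_t)^*\zeta_j(t)|^2dt\Big).
\]
The expectation of its particle version is at most $\cC$, so the limiting expectation is at most $c$. As $m\to\infty$, the displayed quantity increases to $\frac12\int|\sigma^{-1}\dot A|^2$ if $A$ has a square integrable derivative, and to $+\infty$ otherwise. Monotone convergence finishes the proof.
\end{proof}

\begin{lemma}\label{lem:rec}
Given a controlled path from $\mu$ to $\nu$ with cost $c$, there are controlled systems with the prescribed initial values such that $Z_T\to\nu$ in probability and $\cC\to c$. If the path has zero control, so do the systems.
\end{lemma}

\begin{proof}
Take $N$ independent copies $(\Xi^i,v^i,W^i)$ of the path, and let $\mu_t$ be its marginals. Relabel the copies, using only their initial values, so that $N^{-1}\sum_i|X_0^i-\Xi^i_0|^2$ is minimal. This quantity tends to zero in probability, and $\bW$ is still a Brownian motion. Drive the system by $(v^i,W^i)_i$. Its cost is bounded.

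Let $Q$ be any limit given by Lemma \ref{lem:comp}. By the law of large numbers, $(\Xi,\dot A,W)$ has under $Q$ the law of the given path, and $X_0=\Xi_0$. Thus $X$ and $\Xi$ solve \eqref{cMV} with the same data, and $X=\Xi$.

Let $\iota$ be an independent uniform index. By \eqref{close} and \eqref{mom1}, for each $t$ we have $X^\iota_{\underline t}-\Xi^\iota_t\to0$ and $Z_{\underline t}\to\mu_t$ in probability. So $\sigma(X^\iota_{\underline t},Z_{\underline t})^{-1}-\sigma(\Xi^\iota_t,\mu_t)^{-1}$ is bounded and tends to zero in measure. The law of $(\Xi^\iota,v^\iota)$ does not depend on $N$. Uniform integrability now gives $\cC\to c$.
\end{proof}

\subsection{The limit flow and the action}

\begin{theorem}\label{thm:flow}
\textnormal{(A)} For every $\mu\in\cP_p$, equation \eqref{MV} has a solution in the class \eqref{cMV}, and all such solutions have the same marginals $S_t\mu$. The maps $S_t$ form a semigroup, $S_t\mu\in\cK_{R_0}$ for $t\ge1$, and
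\begin{equation}\label{flow}
\cW(S_t\mu,S_t\mu')\le e^{Kt}\cW(\mu,\mu')\quad(t\ge0),\qquad \cW(S_t\mu,S_{t+s}\mu)\le Ks\quad(t\ge2,\ s\ge0).
\end{equation}
\textnormal{(B)} For $k\in\N$, the function $I_k$ is lower semicontinuous on each $\cK_R\times\cP_2$ and vanishes exactly when $\nu=S_k\mu$. Moreover $m_p(\nu)\le K(1+I_k(\mu,\nu))$.

\noindent\textnormal{(C)} For all $\mu,\mu'\in\cP_p$ and $\nu\in\cP_2$,
\begin{equation}\label{hop}
I_1(\mu',\nu)\le K\big(I_1(\mu,\nu)+\cW(\mu,\mu')^2\big).\qquad\text{In particular,}\quad I_1(\mu',S_1\mu)\le K\cW(\mu,\mu')^2 .
\end{equation}
\end{theorem}

\begin{proof}
We use systems with $h=0$. Every $\mu\in\cP_p$ is a limit in $\cP_p$ of empirical measures.

(A) Lemma \ref{lem:comp} with zero control gives existence. By Lemma \ref{lem:rec}, the uncontrolled empirical measures converge to the marginals of any solution. This gives uniqueness and the semigroup property. The moment bound follows from \eqref{mom2}.The first bound in \eqref{flow} follows from \eqref{mono} by driving two systems with the same noise. For the second, we may assume $s\le1$. Start the IPS $\bX$ from approximations of $S_{t-1}\mu\in\cK_{R_0}$. The process $(\bX_{(1+s)u})_u$ has the law of the solution $\bY$ with coefficients $(1+s)\bb$ and $\sqrt{1+s}\,\bs$. If $\bX$ and $\bY$ have the same noise, then
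\[
\frac d{du}\E|\bX_u-\bY_u|^2\le K\,\E|\bX_u-\bY_u|^2+Ks^2\big(N+\E|\bb(\bX_u)|^2\big).
\]
By \eqref{mom1}, $N^{-1}\E|\bX_1-\bY_1|^2\le Ks^2$. Let $N\to\infty$.

(B) The moment bound follows from Lemma \ref{lem:rec} and \eqref{mom2}. Suppose $(\mu_n,\nu_n)\to(\mu,\nu)$, with $\mu_n\in\cK_R$ and $I_k(\mu_n,\nu_n)\to c<\infty$. By Lemma \ref{lem:rec} and a diagonal choice, there are controlled systems with $Z_0\in\cK_{R+1}$, $Z_0\to\mu$, $Z_k\to\nu$ and $\cC\to c$. Lemma \ref{lem:comp} gives a path from $\mu$ to $\nu$ of cost at most $c$. This proves semicontinuity. It also shows that the infimum defining $I_k$ is attained, which identifies the zeros.

(C) Take the systems given by Lemma \ref{lem:rec} for a path from $\mu$ to $\nu$, started at $\bx$. Choose $\by$ with $\mu^\by\to\mu'$ in $\cP_p$, labelled so that $N^{-1}|\bx-\by|^2\to\cW(\mu,\mu')^2$. Apply Lemma \ref{lem:ent}(B), and then Lemma \ref{lem:comp}.
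\end{proof}

\begin{theorem}[Uniform LDP for the IPS and the scheme]\label{thm:finite}
Let $k\in\N$ and $G\subset\cK_R$. Let $F$ be closed and $O$ open. Along every admissible sequence,
\begin{align}
\limsup\frac1N\log\sup_{z\in G}P^k(z,F)&\le-\inf_{\mu\in\overline G}\ \inf_{\nu\in F}I_k(\mu,\nu),\label{up}\\
\liminf\frac1N\log\inf_{z\in G}P^k(z,O)&\ge-\sup_{\mu\in\overline G}\ \inf_{\nu\in O}I_k(\mu,\nu).\label{low}
\end{align}
\end{theorem}

\begin{proof}
By compactness it suffices to consider subsequences along which $z\to\mu\in\overline G$.

Suppose $-N^{-1}\log P^k(z,F)\to c<\infty$. Apply Lemma \ref{lem:comp} to the systems from Lemma \ref{lem:ent}(A), for which $Z_k\in F$. We obtain a path from $\mu$ to $F$ of cost at most $c$. This proves \eqref{up}.

Next take a path from $\mu$ to $\nu\in O$ with cost $c$. The systems of Lemma \ref{lem:rec} end in $O$ with probability tending to one. Lemmas \ref{lem:ent}(A) and \ref{A:ineq} give $-\log P^k(z,O)\le Nc+o(N)$. This proves \eqref{low}.
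\end{proof}

\section{The quasi-potential}\label{sec:qp}

Define
\[
V(\mu,\nu)=\inf_{T>0}I_T(\mu,\nu),\qquad \omega(\mu)=\bigcap_{t>0}\overline{\{S_s\mu:s\ge t\}},\qquad \Omega=\overline{\bigcup_{\mu\in\cP_p}\omega(\mu)} .
\]
By \eqref{concat}, $V$ satisfies the triangle inequality. By Theorem \ref{thm:flow}(A), the sets $\omega(\mu)$ and $\Omega$ are non-empty compact subsets of $\cK_{R_0}$, and $S_t$ maps each of them onto itself.

\begin{lemma}\label{lem:qp}
\textnormal{(A)} If $\mu_n\to\mu$ within some $\cK_R$, $\nu_n\to\nu$ and $k_n\in\N$, then $V(\mu,\nu)\le\liminf_nI_{k_n}(\mu_n,\nu_n)$.

\noindent\textnormal{(B)} Let $\mu\in\cP_p$, and suppose that $\lambda\in\omega(\mu)$ or $\lambda=\mu\in\Omega$. For every $\nu$ and $\eps>0$ there is $k_0$ such that
\[
I_k(\mu',\nu)\le K\cW(\mu',\mu)^2+V(\lambda,\nu)+\eps\qquad\text{for all }\mu'\in\cP_p\text{ and all integers }k\ge k_0 .
\]
\textnormal{(C)} The function $V$ vanishes on each set $\omega(\mu)\times\omega(\mu)$, and $V(\mu',\mu)\le K\cW(\mu',\mu)^2$ whenever $\mu\in\Omega$. In particular $V$ is continuous on $\Omega\times\Omega$.
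\end{lemma}

In (B) and (C) the constant is that of \eqref{hop}. It is important for the mixing time that (B) holds for \emph{all} large $k$, even along a periodic orbit.

\begin{proof}
(A) We may assume that $I_{k_n}(\mu_n,\nu_n)\to c<\infty$. If $k_n$ has a bounded subsequence, use Theorem \ref{thm:flow}(B). Otherwise choose $\mu_n=\lambda_0^n,\dots,\lambda^n_{k_n}=\nu_n$ such that the numbers $c^n_j=I_1(\lambda^n_j,\lambda^n_{j+1})$ have sum $c+o(1)$. All these measures lie in one set $\cK_{R'}$.

Fix $m\in\N$. Along a subsequence, $\lambda^n_j\to\alpha_j$ and $\lambda^n_{k_n-j}\to\beta_j$ for $0\le j\le m$. Along a further subsequence there are fixed $0\le i<m$ and $1\le j\le m$ with $c^n_i,\,c^n_{k_n-j}\le(c+1)/m$. Consider the sequence
\[
\mu=\alpha_0,\dots,\alpha_i,\ \lambda^n_{i+1},\dots,\lambda^n_{k_n-j},\ \beta_{j-1},\dots,\beta_0=\nu .
\]
By semicontinuity, $I_1(\beta_j,\beta_{j-1})\le(c+1)/m$. By \eqref{hop}, each of the two junctions thus costs at most $K(c+1)/m+o(1)$. By semicontinuity again, the other steps cost at most $c+o(1)$ in total. Let $n\to\infty$ and then $m\to\infty$.

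We prove (B) and (C) together.

\emph{Step 1.} Let $\lambda,\lambda'\in\omega(\mu)$, and write $\lambda'=S_1\lambda''$ with $\lambda''\in\omega(\mu)$. Choose $t$ and $t'>t+1$ such that $S_t\mu$ is close to $\lambda$ and $S_{t'}\mu$ is close to $\lambda''$. By \eqref{hop}, the route $\lambda\to S_{t+1}\mu\to S_{t'}\mu\to\lambda'$ is arbitrarily cheap. So $V(\lambda,\lambda')=0$.

\emph{Step 2.} A long trajectory can be sped up cheaply:
\begin{equation}\label{slide}
I_t(\mu,S_{t+s}\mu)\le Ks^2/(t-3),\qquad t\ge4,\ s\ge0 .
\end{equation}
To see this, put $n=\lfloor t\rfloor-2$ and $t_j=t-n+j(1+s/n)$. Follow the flow up to time $t_0\ge2$. By \eqref{hop} and \eqref{flow},
\[
I_1(S_{t_j}\mu,S_{t_{j+1}}\mu)\le K\cW(S_{t_j}\mu,S_{t_j+s/n}\mu)^2\le K(s/n)^2 .
\]
Since $t_n=t+s$, summing over $0\le j<n$ gives \eqref{slide}.

\emph{Step 3.} If $\lambda\in\omega(\mu)$, then $\limsup_{k\to\infty}I_k(\mu,\nu)\le V(\lambda,\nu)$. Indeed, take any sequence of integers $k\to\infty$ along which $S_k\mu$ has a limit $\lambda'$. By Step 1 there is $T$ with $I_T(S_1\lambda',\nu)\le V(\lambda,\nu)+\eps$. Then
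\[
I_k(\mu,\nu)\le I_{k-1-T}(\mu,S_k\mu)+I_1(S_k\mu,S_1\lambda')+I_T(S_1\lambda',\nu).
\]
The first two terms tend to zero by \eqref{slide} and \eqref{hop}.

\emph{Step 4.} If $\mu\in\Omega$ and $\lambda\in\omega(\mu)$, then $V(\lambda,\mu)=0$. Choose $t_n$ with $S_{t_n}\mu\to\lambda$. Then choose $\mu_n$, each belonging to some $\omega$-limit set, so that $\mu_n\to\mu$ and $S_{t_n}\mu_n\to\lambda$. By Steps 1 and 3 there are $k_n$ with $I_{k_n}(S_{t_n}\mu_n,\mu_n)\le1/n$. Now apply (A).

To conclude, note that $I_k(\mu',\nu)\le K\cW(\mu',\mu)^2+I_{k-1}(S_1\mu,\nu)$ and $\omega(S_1\mu)=\omega(\mu)$. Step 3 gives (B) for $\lambda\in\omega(\mu)$. If $\mu\in\Omega$, Step 4 gives $V(\lambda,\nu)\le V(\mu,\nu)$ for such $\lambda$, which proves the other case. Taking $\nu=\mu$ and $\lambda\in\omega(\mu)$ gives the bound in (C). Continuity follows from the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:abs}
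For every open set $O\supset\Omega$ and every $M>0$ there is $k\in\N$ such that, eventually along every admissible sequence,
\[
\sup_z\PP_z(Z_1\notin O,\dots,Z_k\notin O)\le e^{-NM}.
\]
\end{lemma}

\begin{proof}
For $\mu\in\cK_{R_0}$ choose $k(\mu)\in\N$ with $S_{k(\mu)}\mu\in O$. By Theorem \ref{thm:flow}(B), $I_{k(\mu)}$ is bounded away from zero on $\overline G\times O^c$ for some neighbourhood $G$ of $\mu$ in $\cK_{R_0}$. Cover $\cK_{R_0}$ by finitely many such sets. By \eqref{up} and the choice of $R_0$, the claim holds for some $M>0$. The Markov property extends it to all $M$.
\end{proof}

\section{Ergodicity}\label{sec:erg}

\subsection{The invariant measure and the selection of phases}

A \emph{cut} is a partition $(A,B)$ of $\Omega$ into two non-empty compact sets. Given $U:\cP_2\to[0,\infty]$, $A\subset\Omega$ and $B\subset\cP_2$, put
\[
\Gamma_U(A,B)=\inf\{U(\mu)+V(\mu,\nu):\mu\in A,\ \nu\in B\}.
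\]

\begin{definition}
A function $U:\cP_2\to[0,\infty]$ is a \emph{free energy} of \eqref{MV} if it vanishes somewhere on $\Omega$ and
\begin{align}
U(\nu)&=\inf_{\mu\in\Omega}\{U(\mu)+V(\mu,\nu)\}&&\text{for all }\nu\in\cP_2,\label{fe1}\\
\Gamma_U(A,B)&=\Gamma_U(B,A)&&\text{for every cut }(A,B).\label{fe2}
\end{align}
\end{definition}

By Lemma \ref{lem:qp}(C), a free energy is finite and continuous on $\Omega$, and the infima in \eqref{fe1} and \eqref{fe2} are attained. By \eqref{fe1}, it is non-increasing along the solutions of \eqref{MV}.

The function $\rho(\mu,\nu)=V(\mu,\nu)+V(\nu,\mu)$ is a continuous pseudometric on $\Omega$. A \emph{class} is an equivalence class of the relation $\rho=0$. The next assumption is used only where it is mentioned.

\begin{assumption}\label{as:Z}
For every $\eps>0$, the set $\Omega$ can be covered by countably many sets whose $\rho$-diameters have sum at most $\eps$.
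\end{assumption}

\begin{remark}\label{rem:Z}
The hypothesis of \cite[Chapter 6]{FW} corresponds to finitely many classes. By Lemma \ref{lem:qp}(C), Assumption \ref{as:Z} holds whenever $\Omega$ is the union of countably many $\omega$-limit sets and a set of zero two-dimensional Hausdorff measure for $\cW$. This can be checked without knowing $V$, and it requires no hyperbolicity. We do not know whether the assumption can be removed from Theorem \ref{thm:inv}(B).
\end{remark}

\begin{theorem}[Large deviations of the invariant measure]\label{thm:inv}
\textnormal{(A)} Every admissible sequence has a subsequence along which $\pi^{N,h}$ satisfies an LDP. Every rate function obtained in this way is a free energy.

\noindent\textnormal{(B)} Under Assumption \ref{as:Z} there is exactly one free energy $U$, and $\pi^{N,h}$ satisfies the LDP with rate function $U$ along every admissible sequence. If there are finitely many classes, with representatives $a_1,\dots,a_l$, then
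\begin{equation}\label{tree}
U(\nu)=\min_i\{w_i+V(a_i,\nu)\}-\min_iw_i,\qquad w_i=\min_{\mathcal T}\sum_{(j\to k)\in\mathcal T}V(a_j,a_k),
\end{equation}
where $\mathcal T$ runs over the spanning trees of $\{1,\dots,l\}$ directed towards $i$.

\noindent\textnormal{(C)} Under Assumption \ref{as:Z} only stable classes are selected: if $\mu,\nu\in\Omega$ and $U(\mu)=V(\mu,\nu)=0$, then $V(\nu,\mu)=0$. If $U$ has a single zero $\mu_*$, then $\mu_*$ is a stationary law of \eqref{MV}, and for every $\delta>0$ there are $c,N_0,h_0>0$ such that
\[
\pi^{N,h}\big(\{z:\cW(z,\mu_*)\ge\delta\}\big)\le e^{-cN}\qquad\text{for all }N\ge N_0\text{ and }0\le h\le h_0 .
\]
\end{theorem}

The proof uses two estimates for the stationary chain.

\begin{lemma}\label{lem:pair}
Suppose that $\pi$ satisfies an LDP with rate function $U$ along an admissible sequence. Let $A\subset\Omega$ and $B\subset\cP_2$ be non-empty compact sets.

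\noindent\textnormal{(A)} If $\ell<\Gamma_U(A,B)$, then for all small $\delta>0$ and all $k\in\N$, eventually $\PP_\pi(Z_0\in A^\delta,Z_k\in B^\delta)\le e^{-N\ell}$.

\noindent\textnormal{(B)} If $\ell>\Gamma_U(A,B)$ and $\delta>0$, then for some $k\in\N$, eventually $\PP_\pi(Z_0\in A^\delta,Z_k\in B^\delta)\ge e^{-N\ell}$.
\end{lemma}

\begin{proof}
Use \eqref{tight} to choose $R\ge R_0$ with $\pi(\cK_R^c)\le e^{-N(\ell+1)}$.

(A) By Lemma \ref{lem:qp}(A) and the semicontinuity of $U$, each $\mu\in A$ is the centre of an open ball $G$, of some radius $r$, such that
\[
\inf_{\overline G}U+\inf\big\{I_k(\mu',\nu):k\in\N,\ \mu'\in\overline G\cap\cK_R,\ \nu\in\overline{B^r}\big\}>\ell .
\]
Finitely many of these balls cover $A$, and hence cover $A^\delta$ for small $\delta$. Apply the LDP upper bound and \eqref{up} to each of them.

(B) Choose $\mu\in A$ and $\nu\in B$ with $U(\mu)+V(\mu,\nu)<\ell$. Let $G$ be the intersection of $\cK_R$ with a small ball around $\mu$. Then $\pi(G)\ge e^{-NU(\mu)-o(N)}$. By Lemma \ref{lem:qp}(B), $\sup_{\overline G}I_k(\cdot,\nu)<\ell-U(\mu)$ if the ball is small and $k$ is large. Apply \eqref{low}.
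\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
(A) The subsequence exists by \eqref{tight} and Lemma \ref{A:sub}. Let $U$ be its rate function, and write $\Gamma=\Gamma_U$.

Fix $\nu$ and put $B=\{\nu\}$. By Lemma \ref{lem:pair}(B) and stationarity, $\pi(B^\delta)\ge e^{-N\Gamma(\Omega,B)-o(N)}$ for every $\delta$. Thus $U(\nu)\le\Gamma(\Omega,B)$. Conversely, let $0<\ell<\Gamma(\Omega,B)$ and let $\delta$ be small. Lemma \ref{lem:abs} gives $k$ such that eventually
\[
\pi(B^\delta)=\PP_\pi(Z_{k+1}\in B^\delta)\le e^{-N\ell}+\sum_{j=1}^k\PP_\pi(Z_0\in\Omega^\delta,Z_j\in B^\delta)\le(k+1)e^{-N\ell}.
\]
The last step is Lemma \ref{lem:pair}(A). So $U(\nu)\ge\ell$, and \eqref{fe1} holds. Since $U$ is lower semicontinuous and has a zero, \eqref{fe1} shows that it has a zero in $\Omega$.

Let $(A,B)$ be a cut, and let $\delta$ be so small that $A^\delta$ and $B^\delta$ are disjoint. Let $\phi_{AB}$ be the stationary probability that $Z_0\in A^\delta$ and the next visit to $\Omega^\delta$ is in $B^\delta$. Define $\phi_{BA}$ in the same way. Crossings in the two directions alternate along every trajectory. Counting those that begin before time $t$ gives $t|\phi_{AB}-\phi_{BA}|\le1$ for all $t\in\N$, so $\phi_{AB}=\phi_{BA}$.

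If $0<\ell<\Gamma(A,B)$ and $\delta$ is small, Lemmas \ref{lem:abs} and \ref{lem:pair}(A) give $\phi_{AB}\le(k+1)e^{-N\ell}$, as above. On the other hand, $\PP_\pi(Z_0\in B^\delta,Z_j\in A^\delta)\le j\,\phi_{BA}$ for all $j$. So Lemma \ref{lem:pair}(B) gives $\phi_{BA}\ge e^{-N\Gamma(B,A)-o(N)}$. Hence $\Gamma(A,B)\le\Gamma(B,A)$, and \eqref{fe2} follows by symmetry.

(B) Suppose that $\psi:\Omega\to\R$ satisfies $|\psi(\mu)-\psi(\nu)|\le\rho(\mu,\nu)$. Then $\psi(\Omega)$ is compact, and by Assumption \ref{as:Z} it has Lebesgue measure zero. So between any two values of $\psi$ there is a number $c\notin\psi(\Omega)$, and the sets $\{\psi<c\}$ and $\{\psi>c\}$ form a cut.

Let $U,U'$ be free energies. By \eqref{fe1}, $\psi=U-U'$ is such a function. If it is not constant, take $c$ as above, and put $A=\{\psi<c\}$ and $B=\{\psi>c\}$. Then
\[
\Gamma_U(A,B)<\Gamma_{U'}(A,B)+c=\Gamma_{U'}(B,A)+c<\Gamma_U(B,A),
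\]
which contradicts \eqref{fe2}. Both functions have minimum zero on $\Omega$, so they agree there. By \eqref{fe1} they agree everywhere. All subsequential rate functions thus coincide, and the LDP holds along the whole sequence.

For \eqref{tree}, consider the continuous-time chain on $\{1,\dots,l\}$ with rates $q_{ij}=e^{-NV(a_i,a_j)}$. By Lemma \ref{A:tree}, its invariant law $\eta$ satisfies $-N^{-1}\log\eta_i\to u_i:=w_i-\min_jw_j$. Stationarity gives $\eta_iq_{ij}\le l\eta_j$, and hence $u_j\le u_i+V(a_i,a_j)$. It also makes the two fluxes across any partition of $\{1,\dots,l\}$ equal. A cut does not split a class unless $\Gamma_U(A,B)$ and $\Gamma_U(B,A)$ both contain the term $u_i$ of that class. More precisely, let $u$ be the least value of $u_i$ over the split classes, with $u=\infty$ if there are none. Terms that start or end in a split class are at least $u$. So each side of \eqref{fe2} is the minimum of $u$ and the exponent of the corresponding flux, where the split classes are assigned to $A$. The function \eqref{tree} is therefore a free energy, and it equals $U$.

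(C) Apply the first observation in (B) to $\psi=V(\nu,\cdot)$. Since $V(a,a')\ge\psi(a')-\psi(a)$, we obtain, for $\mu,\nu\in\Omega$,
\begin{equation}\label{gap}
V(\nu,\mu)>0\ \Longrightarrow\ \text{there is a cut }(A,B)\text{ with }\nu\in A,\ \mu\in B\text{ and }\min_{A\times B}V>0 .
\end{equation}
If also $U(\mu)=V(\mu,\nu)=0$, then $\Gamma(B,A)=0<\Gamma(A,B)$, which is impossible.

A single zero of $U$ is stationary because $U$ does not increase along the flow. The last estimate holds with $c=\frac12\min\big(1,\inf\{U(\nu):\cW(\nu,\mu_*)\ge\delta\}\big)>0$. Otherwise there would be an admissible sequence violating the LDP upper bound.
\end{proof}

\subsection{The mixing time}

Let
\[
\tmix=\min\Big\{k\in\N:\ \sup_z\|P^k(z,\cdot)-\pi\|_{TV}\le\tfrac14\Big\}.
\]
This is also the total variation mixing time of the full $N$-particle law, in the worst case over exchangeable initial laws. It is measured in units of time, not in steps of the scheme.

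Let $U$ be a free energy and fix a zero $\mu_*\in\Omega$ of $U$. A \emph{chain} is a finite sequence $\mu_0,\dots,\mu_m$ in $\Omega$, with $m\ge1$. Its \emph{height} is $\max_{j<m}\{U(\mu_j)+V(\mu_j,\mu_{j+1})\}$. Let $\Phi(\mu)$ be the infimum of the heights of chains from $\mu$ to $\mu_*$, and put
\[
\Lambda=\sup_{\mu\in\Omega}\{\Phi(\mu)-U(\mu)\}.
\]
Note that $0\le\Lambda\le\max_\Omega V(\cdot,\mu_*)<\infty$.

\begin{theorem}[Exact mixing exponent]\label{thm:mix}
\textnormal{(A)} Along any admissible sequence for which $\pi^{N,h}$ satisfies an LDP with rate function $U$,
\[
\lim\frac1N\log\tmix=\Lambda .
\]
In particular $\Lambda$ does not depend on the choice of $\mu_*$.

\noindent\textnormal{(B)} Under Assumption \ref{as:Z}, the limit exists and is the same along all admissible sequences. It is zero if and only if $V(\mu,\mu_*)=0$ for all $\mu\in\Omega$.
\end{theorem}

\begin{proof}
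(A) \emph{Step 1: the lower bound.} We may assume that $\Lambda>0$. Take $\mu\in\Omega$ and $U(\mu)<c<c'<\Phi(\mu)$. Let $A$ be the set of points of $\Omega\cap\{U\le c\}$ that can be reached from $\mu$ by a chain of height less than $c'$. Let $B$ be the rest of $\Omega\cap\{U\le c\}$. Then $\mu\in A$, $\mu_*\in B$ and $\Gamma_U(A,B)\ge c'$. In particular $V\ge c'-c$ on $A\times B$. By Lemma \ref{lem:qp}(C), $A$ and $B$ are at positive distance, so both are compact.

Take $\delta$ so small that $A^\delta\cap B^\delta=\emptyset$ and Lemma \ref{lem:pair}(A) applies with $\ell=c$. The compact sets $\Omega\setminus(A^\delta\cup B^\delta)$ and $\{U\le c\}$ are disjoint. So the former has an open neighbourhood $O'$ with $\pi(O')\le e^{-Nc}$ eventually. Take $k$ from Lemma \ref{lem:abs} for $O=A^\delta\cup B^\delta\cup O'$ and $M=c$.

Suppose that $Z_0\in A^\delta$ and $Z_t\in B^\delta$. Consider the $k$ steps that follow the last visit to $A^\delta$ before $t$. During them the process visits $B^\delta$, visits $O'$, or avoids $O$. Summing over the time of the last visit gives
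\[
\PP_\pi(Z_0\in A^\delta,Z_t\in B^\delta)\le t\,(2k+1)e^{-Nc}.
\]
Take $t=N\tmix$. By submultiplicativity, $\sup_z\|P^t(z,\cdot)-\pi\|_{TV}\le2^{-N}$. Since $\pi(B^\delta)\ge e^{-o(N)}$, the left side is at least $\pi(A^\delta)e^{-o(N)}\ge e^{-NU(\mu)-o(N)}$. Thus $\liminf N^{-1}\log\tmix\ge c-U(\mu)$. Optimise over $c$ and $\mu$.

\emph{Step 2: a finite network.} Fix $\eps>0$. By Lemma \ref{lem:qp}(B) and the compactness of $\cK_{R_0}$, there is a finite set $D_0\subset\Omega$ such that
\[
\min_{a\in D_0}I_k(\mu',a)\le\eps/2\qquad\text{for all }\mu'\in\cK_{R_0}\text{ and all large }k .
\]
Join each $a\in D_0$ to $\mu_*$ by a chain of height at most $U(a)+\Lambda+\eps$. Let $D$ be the finite set of all points of these chains. For $a\in D$ put $G_a=\{a\}^\delta\cap\cK_R$. We can fix $\delta$ small and $k,R$ large such that eventually, for all $a,a'\in D$:
\begin{enumerate}
\item[(i)] $|N^{-1}\log\pi(G_a)+U(a)|\le\eps$;
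\item[(ii)] $P(y,\cdot)$ and $P(y',\cdot)$ have overlap at least $e^{-N\eps}$ whenever $y,y'\in G_a$;
\item[(iii)] $P^{k+1}(z,G_{a'})\ge e^{-N(V(a,a')+\eps)}$ whenever $z\in G_a$;
\item[(iv)] the sets $E_a=\{z:P^{k+1}(z,G_a)\ge e^{-N\eps}\}$, $a\in D_0$, cover the state space.
\end{enumerate}
Here (i) follows from the LDP and (ii) from \eqref{overlap}. Property (iii) follows from Lemma \ref{lem:qp}(B) and \eqref{low}. For (iv), use one step to enter $\cK_{R_0}$ and then apply \eqref{low}. In (i), (iii) and (iv), the restriction to $\cK_R$ is negligible by \eqref{tight}.

\emph{Step 3: a Poincar\'e inequality.} Put $T=k+2$. For a bounded measurable $f$ let
\[
g=P^Tf,\qquad\gamma=P^T(f^2)-g^2,\qquad\cD=\int\gamma\,d\pi=\Var_\pi f-\Var_\pi g .
\]
We claim that, for all $z,z'$ and $a\in D$,
\begin{equation}\label{key}
(g(z)-g(z'))^2\le2e^{N\eps}\Big(\frac{\gamma(z)}{P^{k+1}(z,G_a)}+\frac{\gamma(z')}{P^{k+1}(z',G_a)}\Big),
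\end{equation}
provided that the denominators are positive. Let $y,y'\in G_a$. Integrate the inequality
\[
(g(z)-g(z'))^2\le2(f-g(z))^2+2(f-g(z'))^2
\]
against $P(y,\cdot)\wedge P(y',\cdot)$. By (ii),
\[
e^{-N\eps}(g(z)-g(z'))^2\le2\int(f-g(z))^2\,dP(y,\cdot)+2\int(f-g(z'))^2\,dP(y',\cdot).
\]
Now average $y$ and $y'$ with respect to $P^{k+1}(z,\cdot)$ and $P^{k+1}(z',\cdot)$, both conditioned on $G_a$. This gives \eqref{key}.

Let $g_a$ be the mean of $g$ under $\pi(\cdot\,|\,G_a)$. Fix $a\in D_0$, and let $a',a''$ be consecutive points of its chain. Apply \eqref{key} with the set $G_{a''}$, and average over $z\in G_{a'}$ and $z'\in G_{a''}$. By (i), (iii) and \eqref{fe1},
\[
(g_{a'}-g_{a''})^2\le2e^{3N\eps}\big(e^{N(U(a')+V(a',a''))}+e^{NU(a'')}\big)\cD\le4e^{N(U(a)+\Lambda+4\eps)}\cD .
\]
The chain has fixed length, so $(g_a-g_{\mu_*})^2\le K_\eps e^{N(U(a)+\Lambda+4\eps)}\cD$.

By stationarity, $\pi(E_a)\le e^{N\eps}\pi(G_a)\le e^{-N(U(a)-2\eps)}$. Integrating \eqref{key} over $z\in E_a$ and averaging over $z'\in G_a$ gives
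\[
\int_{E_a}(g-g_a)^2d\pi\le2e^{2N\eps}\Big(1+\frac{\pi(E_a)}{\pi(G_a)}\Big)\cD\le4e^{3N\eps}\cD .
\]
By (iv) it follows that
\[
\Var_\pi g\le2\sum_{a\in D_0}\Big(\int_{E_a}(g-g_a)^2d\pi+\pi(E_a)(g_a-g_{\mu_*})^2\Big)\le K_\eps e^{N(\Lambda+6\eps)}\cD .
\]
Therefore, eventually and for all $f$,
\begin{equation}\label{poinc}
\Var_\pi(P^Tf)\le\big(1-e^{-N(\Lambda+7\eps)}\big)\Var_\pi f .
\end{equation}

\emph{Step 4: the upper bound.} Let $\xi$ be the density of $P^2(z,\cdot)$ with respect to $\pi$. By \eqref{warm}, $\int\xi\log^+\xi\,d\pi\le K'N$ for a constant $K'$. So the set $\{\xi>e^{8K'N}\}$ has probability at most $1/8$ under $P^2(z,\cdot)$. For $f=\mathbf 1_E-\pi(E)$, the Cauchy--Schwarz inequality and \eqref{poinc} give
\[
|P^{2+jT}(z,E)-\pi(E)|\le\tfrac18+e^{4K'N}\big(1-e^{-N(\Lambda+7\eps)}\big)^{j/2}.
\]
The right side is eventually at most $1/4$ if $j\ge e^{N(\Lambda+8\eps)}$. As $\eps$ is arbitrary, $\limsup N^{-1}\log\tmix\le\Lambda$.

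(B) The first claim follows from (A) and Theorem \ref{thm:inv}(B). If $V(\cdot,\mu_*)=0$ on $\Omega$, then $\Lambda=0$. Otherwise \eqref{gap} gives a cut $(A,B)$ with $\mu_*\in B$ and $\eta:=\min_{A\times B}V>0$. Let $\mu$ minimise $U$ on $A$. Every chain from $\mu$ to $\mu_*$ has a step from $A$ to $B$, so its height is at least $U(\mu)+\eta$. Hence $\Lambda\ge\eta$.
\end{proof}

\subsection{Transition times}

Let $(A,A')$ be a cut such that $V=0$ on $A\times A$. By Lemma \ref{lem:qp}(C), $A$ can be any $\omega$-limit set that is isolated in $\Omega$ and different from $\Omega$. Let $B\subset A'$ be a compact set such that $\min_{\nu\in B}V(\lambda,\nu)=0$ for every $\lambda\in A'$. One may always take $B=A'$. In a bistable model, $B$ can be the other well. Put
\[
\Delta=\min_{A\times B}V=\min_{A\times A'}V,\qquad\tau_\delta=\min\{k\in\N:Z_k\in B^\delta\}.
\]

\begin{theorem}[Arrhenius law]\label{thm:arr}
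\textnormal{(A)} Let $R,\eps>0$. For all small $\delta>0$, along every admissible sequence and uniformly in $z\in A^\delta\cap\cK_R$,
\[
\PP_z\big(e^{N(\Delta-\eps)}\le\tau_\delta\le e^{N(\Delta+\eps)}\big)\to1,\qquad\limsup\Big|\frac1N\log\E_z\tau_\delta-\Delta\Big|\le\eps .
\]
\textnormal{(B)} If the flow $S_t$ attracts a neighbourhood of $A$ uniformly to $A$, then $\Delta>0$.
\end{theorem}

\begin{proof}
(A) Increase $R$ so that $R\ge R_0$ and the bound in \eqref{tight} is at most $e^{-N\Delta}$. Put $G=A^\delta\cap\cK_R$. By Lemma \ref{lem:qp}(A), if $\delta$ is small then $I_k\ge\Delta-\eps/4$ on $\overline G\times\overline{(A')^\delta}$ for all $k$. Combine this with \eqref{up}, \eqref{tight} and Lemma \ref{lem:abs}. From any point of $G$, the next visit to $\Omega^\delta$ is then outside $G$ with probability at most $e^{-N(\Delta-\eps/2)}$. By the strong Markov property,
\[
\PP_z(\tau_\delta\le t)\le t\,e^{-N(\Delta-\eps/2)} .
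\]
This gives both lower bounds.

Every $\lambda\in\Omega$ satisfies $\min_BV(\lambda,\cdot)\le\Delta$. By Lemma \ref{lem:qp}(B) and compactness, there is $k$ such that $\inf_BI_k(\mu',\cdot)\le\Delta+\eps/4$ for all $\mu'\in\cK_{R_0}$. By \eqref{low}, eventually $\inf_zP^{k+1}(z,B^\delta)\ge e^{-N(\Delta+\eps/2)}$. Hence $\E_z\tau_\delta\le(k+1)e^{N(\Delta+\eps/2)}$, and Markov's inequality completes the proof.

(B) Choose $r>0$ and $k\in\N$ such that $A^r\cap B=\emptyset$ and $S_k(\overline{A^r}\cap\cP_p)\subset A^r$. By Theorem \ref{thm:flow}(B), $I_k$ is bounded away from zero on $(\overline{A^r}\cap\cK_R)\times(A^r)^c$ for each $R$. Suppose that $\Delta=0$. By Lemma \ref{lem:qp}(B), there are arbitrarily cheap paths from $A$ to $B$ whose durations are multiples of $k$. At integer times they stay in a fixed $\cK_R$. Each has a segment of length $k$ that leads from $A^r$ to its complement, which is a contradiction.
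\end{proof}

\subsection{Examples}

\begin{example}[Arbitrary macroscopic dynamics]
Let $q=2$, let $\bar\mu$ be the mean of $\mu$, and let $F(m)=-|m|^2m+F_0(m)$, where $F_0$ is any Lipschitz vector field on $\R^d$. Take any $\sigma$ satisfying Assumption \ref{as:s}, and
\[
b(x,\mu)=F(\bar\mu)-\theta\int(1+|x-y|^2)(x-y)\,\mu(dy)
\]
with $\theta$ large. Only \eqref{b3} needs comment. Write $X=m+Y$ with $\E Y=0$. The term $-|m|^2m$ contributes at most
\[
-|m|^6+|m|^3\,\E|Y|^3\le-\tfrac12|m|^6+\tfrac12\E|Y|^6 .
\]
Since $\langle|x|^2x-|y|^2y,x-y\rangle\ge\frac14|x-y|^4$, the interaction contributes at most $-\frac\theta8\E|Y|^6$. So \eqref{b3} holds for $\theta>4$.

The mean of a solution of \eqref{MV} solves $\dot m=F(m)$. If $\theta$ is large enough, the centred parts of two solutions with the same mean trajectory and the same noise approach each other exponentially fast in $L^2$. Every point of $\Omega$ lies on a bounded trajectory defined for all real times. It follows that $\mu\mapsto\bar\mu$ is injective on $\Omega$, and it carries the flow on $\Omega$ to the flow of $F$.

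Assumption \ref{as:Z} therefore holds whenever the closure of the union of the $\omega$-limit sets of $F$ consists of countably many equilibria and periodic orbits. If, for instance, a stable equilibrium coexists with a limit cycle and there are finitely many limit sets, formula \eqref{tree} compares their weights, for both the IPS and the scheme. For general $\sigma$ the empirical mean is not a Markov process, and no formula for the invariant measure is available.
\end{example}

\begin{example}[The double well]
This example shows that $U$ is the usual free energy in a gradient model. Let $d=1$, $b(x,\mu)=x-x^3-\theta(x-\bar\mu)$ with $\theta>0$, and let $\sigma$ be a constant below the critical value. There are three stationary laws $\mu_-,\mu_0,\mu_+$, and every solution converges to one of them \cite{Daw,Bas}. The laws $\mu_\pm$ minimise
\[
\mathcal F(\mu)=\int\mu\log\mu+\frac2{\sigma^2}\Big(\int\Big(\frac{x^4}4-\frac{x^2}2\Big)d\mu+\frac\theta2\Var(\mu)\Big).
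\]
The law $\mu_0$ minimises $\mathcal F$ among centred measures, and it is not a local minimiser of $\mathcal F$. For $h=0$ the invariant measure is a Gibbs measure, whose rate function is $\mathcal F-\min\mathcal F$ \cite{DG89}. By Theorem \ref{thm:inv}(B), this function is $U$, and it is also the rate function of the scheme.

Measures with $U<U(\mu_0)$ converge to $\mu_+$ or $\mu_-$, and they accumulate at $\mu_0$. Lemma \ref{lem:qp}(B) and symmetry give $V(\mu_0,\mu_\pm)=0$. The balance equation for $A=\{\mu_0\}$ then gives $V(\mu_\pm,\mu_0)=U(\mu_0)$. Every path from $\mu_+$ to $\mu_-$ passes through a centred measure, so $V(\mu_+,\mu_-)=U(\mu_0)$ by \eqref{fe1}. With $A=\{\mu_+\}$ and $B=\{\mu_-\}$ we obtain
\[
\Delta=\Lambda=\mathcal F(\mu_0)-\mathcal F(\mu_+).
\]
This is the exponent announced in \cite{DG86}. It holds for the scheme as well.
\end{example}

\appendix
\section{Auxiliary results}\label{app}

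\begin{lemma}[F\"ollmer's formula, see \cite{Leh}]\label{A:foll}
Let $\mathbb W$ be Wiener measure on $C([0,T];\R^m)$.

\noindent\textnormal{(a)} If $W$ is a Brownian motion and $u$ is progressively measurable, then $H(\Law(W+\int_0^\cdot u)\,|\,\mathbb W)\le\frac12\E\int_0^T|u_t|^2dt$.

\noindent\textnormal{(b)} If $H(\mathbb Q|\mathbb W)<\infty$, there is a progressively measurable $u$ such that the canonical process minus $\int_0^\cdot u$ is a $\mathbb Q$-Brownian motion and $H(\mathbb Q|\mathbb W)=\frac12\E_{\mathbb Q}\int_0^T|u_t|^2dt$.
\end{lemma}

\begin{lemma}\label{A:ineq}
For probability measures $\alpha,\beta$ and an event $E$,
\[
1-\|\alpha-\beta\|_{TV}\ge\tfrac12e^{-H(\alpha|\beta)},\qquad\alpha(E)\log\frac1{\beta(E)}\le H(\alpha|\beta)+\log2 .
\]
\end{lemma}
The first inequality is \cite[Lemma 2.6]{Tsy}. The second is the data processing inequality for the partition $\{E,E^c\}$.

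\begin{lemma}[{\cite[Lemmas 4.1.23 and 1.2.18]{DZ}}]\label{A:sub}
An exponentially tight sequence of probability measures on a Polish space has a subsequence that satisfies a large deviation principle whose rate function has compact sublevel sets.
\end{lemma}

\begin{lemma}[{Markov chain tree theorem, \cite[Chapter 6, Lemma 3.1]{FW}}]\label{A:tree}
The invariant law of a finite irreducible chain with rates $q_{jk}$ gives the state $i$ a mass proportional to $\sum_{\mathcal T}\prod_{(j\to k)\in\mathcal T}q_{jk}$. The sum runs over the spanning trees directed towards $i$.
\end{lemma}

\end{document}
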